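\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\cl}{\mathrm{cl}}
\begin{document}

\title{Unitary S-matrices on q-deformed quantum spaces\\
{\small Classical limit, phase shifts and repeated collisions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Potential scattering on the braided line and the three-dimensional q-deformed Euclidean space is treated without perturbation theory. The infinite-time limits previously used to define an S-matrix are shown not to exist for any non-zero static short-range potential. An exactly unitary S-matrix is constructed instead from imaginary powers of the Hamiltonian. It describes a single collision, with an error bound uniform in $q$, and tends to the ordinary S-matrix as $q\to1$. The potential need not be central. For smooth central potentials of compact support, an exact quantization condition and the leading q-correction to the phase shifts are derived. Finally, the evolution on times of order $1/|\ln q|$ is found to converge to an ordered product of ordinary S-matrices. This determines the sharp time range in which undeformed scattering is recovered.
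\end{abstract}

\tableofcontents

\section{Introduction}

Quantum spaces replace the continuum by a geometric lattice while keeping deformed rotations and translations. The price is that the free energy spectrum becomes a geometric sequence as well \cite{FLW,CHMW}. A free particle then no longer escapes to infinity, so the meaning of a scattering process has to be examined.

Wachter \cite{W3} proposed a scattering theory for the braided line and the three-dimensional q-deformed Euclidean space. He obtained Lippmann-Schwinger equations, Born series, and unitarity relations in which the inverse of one S-matrix is the conjugate of another. These results are formal. The limits $t\to\pm\infty$ are assumed to exist, and the recovery of the undeformed theory for $q\to1$ is asserted without proof. The free particle was taken up again in Ref.~\cite{W20}. Rigorous work on related q-difference operators concerns eigenfunction expansions and spectra \cite{KS,Dha,SS}, or Jost solutions for a different operator with a band of essential spectrum \cite{AB}. We know of no earlier construction of a unitary S-matrix on these quantum spaces with a proved classical limit.

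The present paper gives such a construction. Section~\ref{free} diagonalizes the free Hamiltonian $H_0$ and proves a propagation estimate that is uniform in the logarithmic lattice spacing $h\propto|\ln q|$. Section~\ref{scat} first shows that the asymptotic condition of Ref.~\cite{W3} cannot be met (Theorem~\ref{nogo}). It then introduces an operator which, for positive $H=H_0+V$, reads
\begin{equation}\label{intro}
S=H_0^{\,i\pi/2h}\;H^{-i\pi/h}\;H_0^{\,i\pi/2h}.
\end{equation}
Our main result, Theorem~\ref{main}, says that this unitary operator gives the amplitudes for one collision and converges to the ordinary S-matrix for bounded potentials obeying the Enss condition. Theorem~\ref{central} evaluates it for central potentials to all orders in $h$. Section~\ref{long} treats later times, when the particle returns and collides again (Theorem~\ref{echo}). Section~\ref{concl} contains a short conclusion.

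Several ideas come from elsewhere. The free eigenfunctions are those of Koornwinder and Swarttouw \cite{KS}. Lemma~\ref{inv} is a quantitative version, for point spectrum, of the Birman-Kato invariance principle \cite{Kato,Wol}, and it rests on Cook's method \cite{RS}. Finite-time approximations of S-matrices for discretized Hamiltonians were developed by Kr\"oger \cite{Kro}. Relations between energy levels and scattering data in a finite volume go back to DeWitt \cite{DW}, L\"uscher \cite{Lue}, and Doron and Smilansky \cite{DS}.

The Laplacian of Ref.~\cite{W3} is not symmetric with respect to the invariant integral. Theorem~\ref{nogo}(a) applies to it unchanged. All other results refer to its Hermitian form, described below. Undeformed operators carry the label ``cl'', and $O(h^\infty)$ means $O(h^M)$ for every $M$.

\section{Propagation of the free particle}\label{free}

\subsection{The Hamiltonian and its eigenfunctions}

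Let $q>0$, $q\neq1$, be as in Ref.~\cite{W3}. Put $d=1$, $h=|\ln q|$ for the braided line and $d=3$, $h=2|\ln q|$ for the Euclidean space. We abbreviate
\[
P=e^{-2h},\qquad (z;P)_\infty=\prod_{n\ge0}(1-zP^n),\qquad \nu=l+\tfrac d2-1 .
\]
Polynomials are spanned by $r^nY_{lm}$ with $n-l\in2\mathbb N_0$. Here $r$ is the central radius and the $Y_{lm}$ are orthonormal q-spherical harmonics. For $d=1$ these are $1$ and $\operatorname{sgn}x$, with $l=0,1$. The Laplacian acts by
\begin{equation}\label{lap}
\Delta\, r^nY_{lm}=c_h\,(e^{(n-l)h}-1)(e^{(n+l+d-2)h}-1)\,r^{n-2}Y_{lm},
\end{equation}
where $c_h>0$ is a constant. For $d=1$ this is the square of the Jackson derivative. For $d=3$ see Ref.~\cite[Eq.~(18)]{IK}. The second differential calculus has $-h$ in place of $h$.

We use the positive invariant integral in polar form \cite{Ste}: the integral over the quantum sphere is followed by a Jackson sum over the shells $r_j=r_0e^{jh}$, $j\in\mathbb Z$. The scale $r_0>0$ is arbitrary and may depend on $h$. With $\psi_j=(hr_j^d)^{1/2}\psi(r_j,\cdot)$ the Hilbert space is
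\[
\mathcal H_h=\ell^2(\mathbb Z)\otimes L^2(S_q^{d-1}).
\]
Let $\Lambda$ be the dilation $r\mapsto e^hr$. The product of the two brackets in (\ref{lap}) equals $e^{ah}(2\cosh ah-2\cosh\nu h)$ with $a=n+d/2-1$. Hence a positive multiple of $-\Delta\Lambda^{-1}$ acts in the partial wave $l$ by the symmetric expression
\begin{equation}\label{H0}
(H_0\psi)_j=\frac1{h^2r_j}\Big(2\cosh(\nu h)\frac{\psi_j}{r_j}-\frac{\psi_{j+1}}{r_{j+1}}-\frac{\psi_{j-1}}{r_{j-1}}\Big).
\end{equation}
Both calculi give the same result. The normalization fixes the unit of mass so that $H_0^{\cl}=-\nabla^2$. On polynomials $H_0$ is conjugate to $-\Delta$ under $r^nY_{lm}\mapsto e^{hn^2/4+bn}r^nY_{lm}$ with a suitable constant $b$. Similarity transformations of this kind are due to Fiore \cite{Fio}.

The following lemma is known \cite{KS}. We include the proof because its ingredients are needed later. Define real numbers $a_j$ by
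\begin{equation}\label{mu}
\mu(z)=\frac{(e^{-(\nu+1)h}z;P)_\infty}{(e^{-(\nu+1)h}/z;P)_\infty}=\sum_{j\in\mathbb Z}a_jz^j,\qquad |z|>e^{-(\nu+1)h}.
\end{equation}

\begin{lemma}\label{basis}
The vectors $u_n=(a_{j+n})_j$, $n\in\mathbb Z$, form an orthonormal basis of $\ell^2(\mathbb Z)$. They satisfy $H_0u_n=E_nu_n$ with
\[
E_n=k_n^2=E_*e^{(2n+l)h},\qquad E_*=(hr_0)^{-2}e^{(d/2-1)h}.
\]
\end{lemma}

\begin{proof}
On the unit circle $|\mu|=1$. Thus the functions $z^{-n}\mu(z)$ form an orthonormal basis there. The product formula gives
\[
(2\cosh\nu h-e^{-h}z-e^h/z)\,\mu(Pz)=e^{\nu h}\mu(z).
\]
Comparing coefficients yields the eigenvalue equation for $n=0$. A shift of $j$ yields the others.
\end{proof}

The $a_j$ decay faster than any exponential for $j\to+\infty$. The two outermost poles of $\mu$ show that
\begin{equation}\label{asym}
a_j=c\,e^{(\nu+1)jh}\big(1+O(e^{2jh})\big),\qquad j\to-\infty,\quad c\ne0 .
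\end{equation}
This is the regular behavior $r^l$ at the origin. From now on $H_0$ is the self-adjoint operator with eigenbasis $u_nY_{lm}$. It acts by (\ref{H0}) on its whole domain.

Let $\Pi=(-1)^l$ be the parity operator, and put
\begin{equation}\label{Theta}
\Theta(E)=\frac\pi h\ln\frac E{E_*}\quad(E>0),\qquad \Theta(E)=0\quad(E\le0).
\end{equation}
Lemma~\ref{basis} gives the identity on which our construction rests:
\begin{equation}\label{parity}
e^{i\Theta(H_0)}=\Pi .
\end{equation}

\subsection{Wave packets}

Let $I\subset(0,\infty)$ be a compact interval, and let $F$ be smooth and supported in its interior. The \emph{packet with profile $F$ and interval $I$} and its classical counterpart are
\[
f_h=h^{1/2}\sum_nF(E_n)\,u_nY_{lm},\qquad
f=r^{1-d/2}\int_0^\infty J_\nu(kr)F(k^2)\,dk\;Y^{\cl}_{lm}.
\]
Classical packets span a dense subspace of $L^2(\mathbb R^d)$.

To compare different values of $h$ we embed $\mathcal H_h$ isometrically in $L^2(\mathbb R^d)$. The image of $\psi$ equals $(hr^d)^{-1/2}\psi_j$ for $|\ln(r/r_j)|<h/2$, with $Y_{lm}$ replaced by $Y_{lm}^{\cl}$. The notation $\psi_h\to\psi$ means norm convergence of the images as $h\to0$. For operators, $A_h\to A$ means that $\psi_h\to\psi$ implies $A_h\psi_h\to A\psi$.

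This convergence is preserved by products. If $A_h$ and $A$ are unitary, it is also preserved by adjoints, because $\|A_h^*\psi_h-\psi_h'\|=\|\psi_h-A_h\psi_h'\|$. By the next lemma, uniformly bounded families need only be tested on packets.

\begin{lemma}\label{limit}
We have $f_h\to f$. For each fixed $t$, $e^{-itH_0}\to e^{-itH_0^{\cl}}$.
\end{lemma}

\begin{proof}
Multiply the radial functions by $r^{d/2}$ and take Fourier transforms in $\ln r$. Since $r_jk_n=h^{-1}e^{(j+n+\nu/2)h}$, the transform of $f_h$ is
\[
\frac{\sin(h\xi/2)}{h\xi/2}\;h^{-i\xi}e^{ih\nu\xi/2}\mu(e^{ih\xi})\;\,h\sum_nF(k_n^2)k_n^{-i\xi}.
\]
In terms of $\Gamma_P(x)=(1-P)^{1-x}(P;P)_\infty/(P^x;P)_\infty$ we have
\[
h^{-i\xi}\mu(e^{ih\xi})=\Big(\frac{1-P}h\Big)^{i\xi}\frac{\Gamma_P(\frac{\nu+1+i\xi}2)}{\Gamma_P(\frac{\nu+1-i\xi}2)}
\longrightarrow 2^{i\xi}\frac{\Gamma(\frac{\nu+1+i\xi}2)}{\Gamma(\frac{\nu+1-i\xi}2)}=\int_0^\infty x^{i\xi}J_\nu(x)\,dx .
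\]
Here we used that $\Gamma_P(x)\to\Gamma(x)$ for $\operatorname{Re}x>0$ \cite[App.~B]{Koo}. The sum over $n$ is a Riemann sum. Hence the transform of $f_h$ converges pointwise to that of $f$. The norms converge too, since $\|f_h\|^2=h\sum|F(k_n^2)|^2$. Together these facts give convergence in $L^2$. The second claim follows on replacing $F(E)$ by $e^{-itE}F(E)$.
\end{proof}

The next estimate says that a packet of energy $E$ stays away from the origin until the time $\Theta'(E)=\pi/(hE)$.

\begin{lemma}\label{prop}
Let $f_h$ have interval $I$, let $0<\tau_0<\pi/\max I$, and let $N\ge1$ be an integer. For small $h$,
\[
\|(1+r^2)^{-N}e^{-itH_0}f_h\|\le C|t|^{-2N},\qquad 1\le|t|\le\tau_0/h .
\]
The constant is independent of $h$ and $r_0$. It is uniform over profiles with support in a fixed compact set and with fixed bounds on their derivatives.
\end{lemma}

\begin{proof}
Write $E=e^{2y}$. By a symbol we mean a function $b(y)$, depending on $t$ and $h$, that is supported within $O(h)$ of $\frac12\ln I$ and has uniformly bounded derivatives of every order. Put
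\[
[b]=h^{1/2}\sum_nb(\ln k_n)e^{-itE_n}u_n ,
\]
so that $\|[b]\|=O(1)$.

The entries $a_{j+n}$ are symmetric in $j$ and $n$. Therefore $r^2$ acts on the expansion coefficients by (\ref{H0}) with $r_j$ replaced by $k_n$. This gives $r^2[b]=[\tilde b]$, where
\begin{align*}
\tilde b(y)&=h^{-2}e^{-y}\big(2\cosh(\nu h)g(0)-e^{-2ihtE}g(h)-e^{2ihtE}g(-h)\big),\\
g(x)&=e^{-y-x}\,b(y+x)\exp\big(-itE(e^{2x}-1-2x)\big).
\end{align*}
Since $h|t|$ is bounded, we have $g'(0)=O(1)$, $g''(x)=O(|t|)$ for $|x|\le h$, and $\sin(2htE)=O(h|t|)$. The same bounds hold for all $y$-derivatives. Taylor's formula now yields
\[
\tilde b=t^2\kappa\, b+t\,b_1,\qquad \kappa=4E\Big(\frac{\sin htE}{htE}\Big)^2,
\]
with a symbol $b_1$.

Near the support of $b$, the number $h|t|E$ stays below $\pi$ by a fixed margin. Thus $b/\kappa$ is a symbol. Applying the last formula to it, we obtain
\[
[b]=t^{-2}r^2[b/\kappa]+t^{-1}[b_2]
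\]
with another symbol $b_2$. Start from $b(y)=F(e^{2y})$ and iterate until every term carries $t^{-2N}$ or $t^{-2N-1}$. No term then contains more than $N$ factors $r^2$, and the estimate follows.
\end{proof}

\section{Scattering by a static potential}\label{scat}

\subsection{The asymptotic condition}

A potential is a bounded self-adjoint operator $V$ on $\mathcal H_h$ that commutes with $r$. We assume throughout that
\begin{equation}\label{V1}
\|V1_{r\ge R}\|\le v(R),\qquad \int_0^\infty v(R)\,dR<\infty ,
\end{equation}
where $v$ is bounded, non-increasing and independent of $h$. For statements about classical limits we also assume
\begin{equation}\label{V2}
V\to V^{\cl},\qquad V^{\cl}\text{ multiplication by a real function}.
\end{equation}

These conditions hold for left multiplication by any finite sum $\sum_aw_a(r)B_a(X/r)$. Here the $w_a$ are real, bounded, continuous and $O(r^{-\rho})$ with $\rho>1$. The $B_a$ are Hermitian polynomials in the noncommuting coordinates, with coefficients continuous in $q$. Indeed, the defining relation of the sphere bounds the operators $X^A/r$ uniformly. Their matrix elements converge, because the spherical integral and the harmonic projectors are continuous at $q=1$ \cite{Ste,IK}, so that the $Y_{lm}$ can be chosen continuously.

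Put $H=H_0+V$ and
\[
\Omega(t)=e^{itH}e^{-itH_0},\qquad S(t,s)=\Omega(t)^*\Omega(s).
\]
The operator $S(t,s)$ is the evolution in the interaction picture. Its Dyson series converges in norm at finite times. Ref.~\cite{W3} requires solutions to approach free waves for $t\to\mp\infty$ and takes $S(+\infty,-\infty)$ as the S-matrix. For static potentials neither step is possible.

\begin{theorem}\label{nogo}
Fix $h>0$.

(a) Let $A$ be $H_0$ or a multiple of either Laplacian, read as a difference expression in each partial wave. Let $\phi(t)=\sum_ae^{-i\lambda_at}\phi_a$, with real $\lambda_a$, converge absolutely on each shell. Suppose that $i\dot\phi=A\phi$ and $i\dot\psi=(A+V)\psi$ hold componentwise. If $\psi(t)-\phi(t)\to0$ on each shell for $t\to-\infty$, or for $t\to+\infty$, then $V\phi(t)=0$ for all $t$.

(b) $H$ has pure point spectrum. If for some $t$ all diagonal elements of $S(t,s)$ in the basis $u_nY_{lm}$ converge as $s\to-\infty$, then $V=0$.
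\end{theorem}

An absolutely convergent Jackson integral over stationary waves has the form assumed in (a).

\begin{proof}
We use twice that an almost periodic function with a limit at infinity is constant.

(a) The difference $\psi^{\rm sc}=\psi-\phi$ obeys
\[
i\psi^{\rm sc}(t+s)-i\psi^{\rm sc}(t)-\int_t^{t+s}(A+V)\psi^{\rm sc}\,dt'=\int_t^{t+s}V\phi\,dt' .
\]
Each component of the left side involves finitely many shells, so it tends to zero for fixed $s$. Each component of the right side is almost periodic in $t$, and hence vanishes. Differentiation in $s$ gives the claim.

(b) We first show that $K=1_{r\le R}(H_0+1)^{-1/2}$ is compact. In each partial wave its squared Hilbert-Schmidt norm is at most $C\sum_j(1+|j|)a_j^2<\infty$. For $\nu>0$, Eqs.~(\ref{H0}) and (\ref{asym}) give $\langle\psi,H_0\psi\rangle\ge\nu^2\|\psi/r\|^2$ on the span of the $u_n$. So the norm of $K$ in that partial wave is at most $R/\nu$, which tends to zero with growing $l$.

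By (\ref{V1}), $V$ is then relatively compact. Weyl's theorem shows that $H$ has the countable essential spectrum of $H_0$. Thus the whole spectrum of $H$ is countable, and hence pure point.

Let $u=u_nY_{lm}$, and let $u^{(\lambda)}$ be its projections onto the eigenspaces of $H$. Then
\[
\langle u,S(t,s)u\rangle=\sum_\lambda\|u^{(\lambda)}\|^2e^{i(t-s)(E_n-\lambda)} .
\]
If this converges, it is constant. Therefore $Hu=E_nu$, that is, $Vu=0$.
\end{proof}

\subsection{The S-matrix and its classical limit}

Lemma~\ref{prop} suggests stopping each energy component at half of the time $\Theta'(E)$. We therefore define
\begin{equation}\label{defS}
W_\pm=e^{\pm i\Theta(H)/2}e^{\mp i\Theta(H_0)/2},\qquad S=W_+^*W_- .
\end{equation}
For $H>0$ this is (\ref{intro}). For every $q$ the operators $W_\pm$ and $S$ are unitary, so the transition probabilities sum to one. Moreover $S=1$ for $V=0$. From (\ref{parity}) we get the exact relation
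\begin{equation}\label{exact}
e^{-i\Theta(H)}=W_-\Pi W_+^*=W_+\,S\Pi\,W_+^* .
\end{equation}
Thus every positive level $E$ of $H$ yields the eigenvalue $(E/E_*)^{-i\pi/h}$ of $S\Pi$.

On the classical side we use the theorem of Enss \cite{Enss}, \cite[Sec.~XI.17]{RS}. For a real potential obeying (\ref{V1}), the strong limits $W_\pm^{\cl}=\lim_{t\to\pm\infty}\Omega^{\cl}(t)$ exist and have the same range. Consequently $S^{\cl}=(W_+^{\cl})^*W_-^{\cl}$ is unitary and $W_-^{\cl}=W_+^{\cl}S^{\cl}$.

\begin{theorem}\label{main}
(a) There is a function $\eta$, depending only on $v$, with $\eta(t)\to0$ for $t\to\infty$ and the following property. Let $f_h,g_h$ be packets with interval $I$, and let $0<\tau_0<\pi/\max I$. For small $h$ and $t,s\in[1,\tau_0/h]$,
\begin{gather}
\|(\Omega(\pm t)-W_\pm)f_h\|\le C\eta(t),\label{plateau}\\
|\langle g_h,(S(t,-s)-S)f_h\rangle|\le C\big(\eta(t)+\eta(s)\big),\label{plateau2}
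\end{gather}
with $C$ uniform as in Lemma~\ref{prop}. If $v(R)=O(R^{-\rho})$ with $\rho>1$, one may take $\eta(t)=t^{1-\rho}$.

(b) If (\ref{V2}) holds, then $W_\pm\to W_\pm^{\cl}$ and $S\to S^{\cl}$ as $q\to1$.
\end{theorem}

Part (a) gives $S$ its physical meaning. The finite-time amplitudes have no limit, but they settle on a long plateau whose value is given by $S$. For rapidly decreasing potentials the plateau fixes the matrix elements between packets up to $O(h^\infty)$. No finite order in $h$ therefore depends on the choice made in (\ref{defS}).

To prepare the proof, fix $N\ge1$. Put $v_0=1+v(0)$, $v_a=v(2^{a-1})$ for $a\ge1$, and
\[
w(t)=\sum_{a\ge0}v_a\min\{1,(2^a/t)^{2N}\},\qquad \eta(t)=\int_t^\infty w(s)\,ds .
\]
Then $\eta(0)\le2\sum2^av_a<\infty$. If $v(R)=O(R^{-\rho})$ and $2N>\rho$, then $w(t)=O(t^{-\rho})$. We also have
\begin{equation}\label{eta}
\eta(ct)\le c^{1-2N}\eta(t)\quad(0<c\le1),\qquad \eta(t)\ge\frac{t^{1-2N}}{2N-1}\quad(t\ge1).
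\end{equation}
In particular, errors $O(h^\infty)$ can be absorbed into $C\eta(1/h)$. Split space into $r<1$ and the regions $2^{a-1}\le r<2^a$. Lemma~\ref{prop} and (\ref{V1}) then give
\begin{equation}\label{cook}
\|\dot\Omega(t)f_h\|=\|Ve^{-itH_0}f_h\|\le Cw(|t|),\qquad |t|\le\tau_0/h .
\end{equation}

\begin{lemma}\label{inv}
Let $f_h$, $I$, $\tau_0$ be as in Lemma~\ref{prop}. Let $\Phi(E)=t_0E+c\,\Theta(E)$, where $c\in\mathbb R$ is fixed and $t_0\in\mathbb R$ may depend on $h$. Assume $2\beta\le h\Phi'\le\tau_0-\beta$ on $I$ for a fixed $\beta>0$. Then for small $h$,
\[
\|e^{\pm i\Phi(H)}e^{\mp i\Phi(H_0)}f_h-\Omega(\pm t)f_h\|\le C\eta(t),\qquad1\le t\le\tau_0/h .
\]
\end{lemma}

\begin{proof}
The two signs are treated alike, and we take the upper one. Choose a smooth $\chi$, supported in the interior of $I$, with $\chi F=F$. Write
\[
\chi(E)e^{-i\Phi(E)}=\int g(s)e^{-isE}\,ds,\qquad s_1=\beta/h,\quad s_2=\tau_0/h .
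\]
For $s\notin[s_1,s_2]$ we have $|s-\Phi'|\ge C^{-1}(|s|+1/h)$ on $I$. All derivatives of $\Phi$ are $O(1/h)$ there. Repeated integration by parts shows that the integral of $|g|$ outside $[s_1,s_2]$ is $O(h^\infty)$. Consequently
\begin{align}
e^{-i\Phi(H_0)}f_h-\chi(H)e^{-i\Phi(H)}\Omega(s_1)f_h
&=\int g(s)e^{-isH}\big(\Omega(s)-\Omega(s_1)\big)f_h\,ds\nonumber\\
&=\int_{s_1}^{s_2}G_s(H)\,\dot\Omega(s)f_h\,ds+O(h^\infty),\label{duh}
\end{align}
where $G_s(E)=\int_s^{s_2}g(s')e^{-is'E}ds'$.

We claim that $G_s(E)$ is bounded uniformly in $s$, $E$ and $h$. By Fourier inversion, $2\pi i\,G_s(E)=K(s_2)-K(s)$ with
\[
K(s)=\text{p.v.}\!\int\chi(E+x)\,e^{-i\Phi(E+x)+isx}\,\frac{dx}x .
\]
For $E\notin I$ the variable $x$ stays away from zero, and the bound is clear. Let $E\in I$. If $c=0$, the phase is linear. Replacing $\chi(E+x)$ by $\chi(E)$ for $|x|\le1$ then leaves a bounded Dirichlet integral.

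If $c\ne0$, then $|\Phi''|$ is comparable to $1/h$ near $I$. For $|x|\le\sqrt h$ replace $\chi$ by $\chi(E)$ and $\Phi$ by its tangent at $E$. The error is at most $C\int_0^{\sqrt h}(1+x/h)\,dx=O(1)$, and again a Dirichlet integral remains. For $|x|\ge\sqrt h$ we use van der Corput's lemma \cite[Ch.~VIII, \S1]{Stein}. It bounds the integral by $C\sqrt h$ times the sum of the supremum and the total variation of $\chi(E+x)/x$. This sum is $O(h^{-1/2})$, which proves the claim.

Multiply (\ref{duh}) by $e^{i\Phi(H)}$. The spectral theorem and (\ref{cook}) give
\[
\|e^{i\Phi(H)}e^{-i\Phi(H_0)}f_h-\chi(H)\Omega(s_1)f_h\|\le C\eta(s_1).
\]
The phase $2s_1E$ satisfies the same hypotheses as $\Phi$. We may therefore replace $\chi(H)\Omega(s_1)$ by $\Omega(2s_1)$ in this bound. Finally, (\ref{cook}) gives
\[
\|(\Omega(2s_1)-\Omega(t))f_h\|\le C\eta(\min\{t,2s_1\}).
\]
Since $s_1\ge\beta t/\tau_0$, the lemma follows from (\ref{eta}).
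\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) By a partition of unity we may assume $\max I<2\min I$. We may also enlarge $\tau_0$ so that $\pi/(2\min I)<\tau_0<\pi/\max I$. The phase $\Phi=\Theta/2$ has $h\Phi'(E)=\pi/2E$, so Lemma~\ref{inv} applies and gives (\ref{plateau}). Inequality (\ref{plateau2}) follows from
\[
\langle g_h,S(t,-s)f_h\rangle=\langle\Omega(t)g_h,\Omega(-s)f_h\rangle .
\]

(b) Fix $t$. Each term of the Dyson series of $\Omega(t)$ converges to its classical counterpart, by Lemma~\ref{limit}, (\ref{V2}) and dominated convergence. The $n$-th term has norm at most $(v(0)|t|)^n/n!$. Hence $\Omega(t)\to\Omega^{\cl}(t)$. With (\ref{plateau}) we find
\[
\limsup_{h\to0}\|W_\pm f_h-W_\pm^{\cl}f\|\le C\eta(t)+\|(\Omega^{\cl}(\pm t)-W_\pm^{\cl})f\| .
\]
Letting $t\to\infty$ gives $W_\pm\to W_\pm^{\cl}$. Now let $\psi_h\to\psi$, and choose $\psi_h'\to S^{\cl}\psi$. Then
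\[
\|S\psi_h-\psi_h'\|=\|W_-\psi_h-W_+\psi_h'\|\longrightarrow\|W_-^{\cl}\psi-W_+^{\cl}S^{\cl}\psi\|=0 .\qedhere
\]
\end{proof}

Energy is conserved to the same accuracy. If $b$ ranges over a bounded set in $C_c^\infty(0,\infty)$, then
\begin{equation}\label{inter}
\|(b(H)W_\pm-W_\pm b(H_0))f_h\|\le C\eta(1/h).
\end{equation}
To see this, note that $b(H_0)f_h$ is a packet. By (\ref{plateau}) we may replace $W_\pm$ by $\Omega(t)$ with $t=\pm\tau_0/2h$. Writing $b(E)=\int\hat b(s)e^{-isE}ds$, we have
\[
b(H)\Omega(t)-\Omega(t)b(H_0)=\int\hat b(s)e^{-isH}\big(\Omega(t)-\Omega(t+s)\big)\,ds .
\]
The range $|s|\le|t|/2$ is controlled by (\ref{cook}), and the rest is $O(h^\infty)$.

Exact conservation cannot be required in general. By (\ref{parity}), an operator commuting with $H_0$ commutes with $\Pi$. It cannot converge to an $S^{\cl}$ that violates parity.

\subsection{Phase shifts and energy levels}

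In this subsection $V=V(r)$ is a fixed real function in $C_c^\infty(0,\infty)$, and $l$ is fixed. Put $D=r\partial_r$, $E=k^2$ and $\psi_j=r_j\,y(r_j)$. The equation $H\psi=E\psi$ becomes
\begin{equation}\label{rad}
h^{-2}(2\cosh hD-2\cosh\nu h)\,y+Er^2y=r^2Vy .
\end{equation}
For $V=0$ it is solved by the Hahn-Exton q-Bessel functions of order $\alpha=\pm\nu$. We normalize them as
\begin{equation}\label{bessel}
j_\alpha(kr)=\frac{e^{-\alpha h/2}z^\alpha}{(P;P)_\infty}\sum_{n\ge0}\frac{(-1)^nP^{n(n-1)/2}}{(P;P)_n}(Pz^2)^n(P^{\alpha+1+n};P)_\infty ,
\end{equation}
where $z=he^{-\alpha h/2}kr$ and $(P;P)_n=(1-P)\cdots(1-P^n)$.

Let $y_h$ be the lattice solution of (\ref{rad}) that equals $j_\nu$ near the origin. Beyond the support of $V$ we write
\[
y_h=R_h\,(\cos\delta\;j_\nu+\sigma\sin\delta\;j_{-\nu}),\qquad R_h>0,\quad\sigma=\sin\pi\nu=\pm1 .
\]
This defines the q-deformed phase shift $\delta=\delta_l(E)$ by a finite recursion. Let $y^{\cl}$ be the regular classical solution, normalized so that $y^{\cl}=\cos\delta^{\cl}J_\nu(kr)+\sigma\sin\delta^{\cl}J_{-\nu}(kr)$ for large $r$. Then $\delta^{\cl}$ is the usual phase shift. Finally, put
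\[
\vartheta(x)=\sin x\prod_{n\ge1}(1-2Q^n\cos2x+Q^{2n}),\qquad Q=e^{-2\pi^2/h}.
\]

\begin{theorem}\label{central}
(a) For every $h>0$, a number $E>0$ is a level of $H$ in the partial wave $l$ if and only if
\begin{equation}\label{quant}
\cos\delta\;\vartheta(\theta)+\sin\delta\;\vartheta(\theta+\pi/2)=0,\qquad\theta=\tfrac12\big(\Theta(E)-\pi l\big).
\end{equation}

(b) Locally uniformly in $E>0$, and modulo $\pi$,
\begin{equation}\label{corr}
\delta=\delta^{\cl}+\frac{\pi h^2}{72}\int_0^\infty Vy^{\cl}\big[(D+1)^3+(3\nu^2-1)(D+1)\big]y^{\cl}\,r\,dr+O(h^4).
\end{equation}

(c) For every packet in this partial wave, $Sf_h=e^{2i\delta_l(H_0)}f_h+O(h^\infty)$.
\end{theorem}

\begin{proof}
(a) Expanding the last factor of (\ref{bessel}) by Euler's formula shows that the sum is symmetric in $Pz^2$ and $P^{\alpha+1}$ \cite{KS}. Interchange these two quantities and let $z=e^{hx}\to\infty$. The term $n=0$ is now $(P^{1-x};P)_\infty$. Jacobi's imaginary transformation \cite[\S21.51]{WW} gives
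\[
(P^x;P)_\infty(P^{1-x};P)_\infty=C(h)\,e^{hx(x-1)}\vartheta(\pi x),\qquad C(h)\neq0 .
\]
The other terms sum to $O((-P^2z^2;P)_\infty)=O(z^{-2}e^{hx(x-1)})$. With $\omega=h^{-1}\ln(hkr)$ we have $x=\omega-\alpha/2$. Therefore
\[
j_\alpha(kr)=C'(h)\,e^{h(\omega^2-\omega-\nu^2/4)}\big(\vartheta(\pi\omega-\pi\alpha/2)+o(1)\big),
\]
with the same constant for both signs of $\alpha$.

On the lattice $\pi\omega-\pi\nu/2=\theta+\pi j$. Moreover $\vartheta(\theta+\pi\nu)=\sigma\vartheta(\theta+\pi/2)$. So $(-1)^je^{-h(\omega^2-\omega)}y_h(r_j)$ tends to a non-zero multiple of the left side of (\ref{quant}). Square summability thus requires (\ref{quant}).

Conversely, assume (\ref{quant}). The two values of $\vartheta$ never vanish together, so some solution $\hat y$ does grow like $e^{h(\omega^2-\omega)}$ in modulus. Then $y_h/\hat y\to0$. The Casoratian $y_h(r_{j+1})\hat y(r_j)-y_h(r_j)\hat y(r_{j+1})$ is constant, whence for large $j$
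\[
y_h(r_j)=\text{const}\cdot\hat y(r_j)\sum_{n\ge j}\frac1{\hat y(r_n)\hat y(r_{n+1})} .
\]
This decays faster than any power of $r_j$.

It remains to check the condition at the origin. By summation by parts, a square summable solution lies in the domain of $H_0$ exactly when the Casoratian of $y$ with each $u_n/r$ vanishes for $j\to-\infty$. By (\ref{asym}) this admits $j_\nu$ and excludes $j_{-\nu}$.

(b) The polynomial
\[
p(a)=-\tfrac1{72}\big[(a+1)^3+(3\nu^2-1)(a+1)\big]
\]
satisfies $p(a)-p(a-2)=-(a^2+\nu^2)/12$. We first show that
\begin{equation}\label{jexp}
j_{\pm\nu}/C_h=(1+h^2p(D))J_{\pm\nu}+O(h^4)
\end{equation}
with one constant $C_h$, on compact subsets of $r>0$ and together with all derivatives.

Put $\varrho(x)=x/\sinh x$, so that $0<\varrho\le1$ and $\ln\varrho(x)=-x^2/6+O(x^4)$. The ratio of the coefficients number $n$ and $n-1$ in (\ref{bessel}) is its classical value times $\varrho(nh)\varrho((n+\alpha)h)$. Relative to the leading coefficient, the $n$-th one is therefore changed by the factor
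\[
1+h^2\big(p(\alpha+2n)-p(\alpha)\big)+O(h^4n^6).
\]
For $\nu>0$, the ratio of the leading coefficients of $j_\nu$ and $j_{-\nu}$ is its classical value times
\[
\prod_{a=1-\nu}^{\nu}\varrho(ah)=1-\frac{2\nu^3+\nu}{18}h^2+O(h^4)=1+h^2\big(p(\nu)-p(-\nu)\big)+O(h^4).
\]
The case $\nu=-1/2$ only interchanges the two functions. This proves (\ref{jexp}).

Let $\mathcal L=D^2-\nu^2+Er^2$. On smooth functions the left side of (\ref{rad}) is $\mathcal L+h^2(D^4-\nu^4)/12+O(h^4)$. Since $r^2p(D)=p(D-2)r^2$, we have
\[
\mathcal L\,p(D)+\tfrac1{12}(D^4-\nu^4)=p(D-2)\,\mathcal L .
\]
Let $y_2$ vanish near the origin and solve
\begin{equation}\label{y2}
(\mathcal L-r^2V)y_2=r^2[V,p(D)]\,y^{\cl}.
\end{equation}
Then $\tilde y=y^{\cl}+h^2(p(D)y^{\cl}+y_2)$ solves (\ref{rad}) up to $O(h^4)$ on a compact interval around the support of $V$. To the left of the support it agrees with a multiple of $y_h$ up to $O(h^4)$, together with its difference quotient in $\ln r$.

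Write (\ref{rad}) as a first-order system for $y$ and this difference quotient. The transfer matrices are $1+O(h)$, and there are $O(1/h)$ steps. The agreement therefore persists across the support. To the right we have $\tilde y=(1+h^2p(D))(y^{\cl}+h^2y_2)+O(h^4)$. By (\ref{jexp}), $\delta$ equals the classical phase of $y^{\cl}+h^2y_2$ up to $O(h^4)$.

Write this phase as $\delta^{\cl}+h^2\delta_2+O(h^4)$. Since $J_\nu DJ_{-\nu}-J_{-\nu}DJ_\nu=-2\sigma/\pi$, the Wronskian $y^{\cl}Dy_2-y_2Dy^{\cl}$ equals $-2\delta_2/\pi$ for large $r$. It vanishes near the origin. Integrating (\ref{y2}) against $y^{\cl}\,dr/r$ gives
\[
\delta_2=-\frac\pi2\int y^{\cl}[V,p(D)]y^{\cl}\,r\,dr=-\pi\int Vy^{\cl}\,p(D)y^{\cl}\,r\,dr .
\]
The last step uses that $p(D)$ is odd in $D+1$, which is antisymmetric for the measure $r\,dr$. This is (\ref{corr}).

(c) The coefficients $R_h\cos\delta$ and $R_h\sin\delta$ are analytic in $E$. The series and transfer matrix estimates in (b) also hold in a complex neighborhood of $I$. The coefficients therefore converge uniformly there, and their limits have no common zero on $I$. Choose $\chi$ as in Lemma~\ref{inv}. By Cauchy's estimates, $b=\chi e^{2i\delta}$ is bounded in $C_c^\infty$ for small $h$.

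At a level, (\ref{quant}) gives $\sin(\theta+\delta)=O(Q)$, that is, $e^{-i\Theta(E)}=(-1)^le^{2i\delta}+O(Q)$. Since $H$ has pure point spectrum,
\[
e^{-i\Theta(H)}\chi(H)=(-1)^lb(H)+O(Q)
\]
in this partial wave. Now use (\ref{exact}), and then (\ref{inter}) for $\chi$ and for $b$. As $V$ has compact support, all errors are $O(h^\infty)$:
\begin{align*}
W_+Sf_h=(-1)^le^{-i\Theta(H)}W_+f_h&=b(H)W_+f_h+O(h^\infty)\\
&=W_+b(H_0)f_h+O(h^\infty).\qedhere
\end{align*}
\end{proof}

\section{The interaction picture at long times}\label{long}

We return to general potentials obeying (\ref{V1}) and (\ref{V2}), and ask what happens after the plateau ends.

A heuristic picture, which is not used in the proof, suggests the answer. At large $r$ the symbol of (\ref{H0}) is $(2/hr)^2\sin^2(hrp_r/2)$, where $p_r$ is the radial momentum. Its trajectories are $r(t)=(2/hk)|\sin hEt|$. The coarsening lattice thus sends the particle back after the time $\pi/(hE)$, and it meets the potential with reversed momentum.

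Accordingly, put
\[
S_a=\Pi^aS^{\cl}\Pi^a,\qquad a\in\mathbb Z .
\]
This is the classical S-matrix of the potential $V^{\cl}((-1)^ax)$. All $S_a$ commute with $H_0^{\cl}$, and the following formulae are read on its spectral subspaces, with $E$ the energy.

\begin{theorem}\label{echo}
Let $h\to0$, $t\to+\infty$ and $s\to+\infty$, with $ht\to\tau$ and $hs\to\tau'$ finite. Put $n=\lfloor\tau E/\pi\rfloor$ and $n'=\lfloor\tau'E/\pi\rfloor$. Then
\begin{equation}\label{product}
S(t,-s)\to S_nS_{n-1}\cdots S_{-n'},\qquad \Omega(-s)\to W_-^{\cl}S_1S_2\cdots S_{n'} ,
\end{equation}
where an empty product is the identity.
\end{theorem}

\begin{proof}
We first let $t$ tend to either $+\infty$ or $-\infty$, with $ht\to\tau\in\mathbb R$. Put $n=\lfloor\tau E/\pi\rfloor$, except that $n=-1$ if $\tau=0$ and $t\to-\infty$. We claim that
\begin{equation}\label{claim}
W_+^*\Omega(t)\to(S^{\cl}\Pi)^{-n}\Pi^n .
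\end{equation}
For $\tau=0$ this follows from Theorem~\ref{main}.

Let $\tau\ne0$. By density it suffices to consider packets with a short interval $I$ around an energy $E_0$ with $\tau E_0/\pi\notin\mathbb Z$. Then $n$ is constant on $I$. For $\Phi(E)=tE-n\Theta(E)$ we have
\[
h\Phi'(E_0)\to\tau-n\pi/E_0\in(0,\pi/E_0).
\]
If $I$ is short enough, Lemma~\ref{inv} applies with suitable $\tau_0$ and $\beta$. Combining it with (\ref{plateau}) at the time $\tau_0/h$ gives
\[
e^{i\Phi(H)}e^{-i\Phi(H_0)}f_h=W_+f_h+O(\eta(1/h)).
\]
Since $\Pi f_h=\pm f_h$, the identities (\ref{parity}) and (\ref{exact}) yield
\begin{align*}
\Omega(t)f_h&=e^{in\Theta(H)}\,e^{i\Phi(H)}e^{-i\Phi(H_0)}\,\Pi^nf_h\\
&=W_+(S\Pi)^{-n}\Pi^nf_h+O(\eta(1/h)).
\end{align*}
Theorem~\ref{main}(b) now proves (\ref{claim}).

The limit in (\ref{claim}) is unitary, so the adjoints converge too. For the time $-s$ the integer in (\ref{claim}) is $-n'-1$ at almost every energy. Hence
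\[
S(t,-s)\to\Pi^n(S^{\cl}\Pi)^{n+n'+1}\Pi^{n'+1},\qquad
\Omega(-s)\to W_+^{\cl}(S^{\cl}\Pi)^{n'+1}\Pi^{n'+1}.
\]
These are the products in (\ref{product}), because $\Pi^2=1$ and $W_+^{\cl}S^{\cl}=W_-^{\cl}$.
\end{proof}

The undeformed S-matrix is thus recovered at all energies with $\tau E<\pi$ and $\tau'E<\pi$. The constant $\pi$ is sharp, here and in Theorem~\ref{main}(a). Indeed, for $\tau'E<\pi<\tau E<2\pi$ the limit is $\Pi S^{\cl}\Pi S^{\cl}$. It equals $S^{\cl}$ only at energies where the classical scattering is trivial.

The theorem also determines how the Lippmann-Schwinger equation must be regularized. For an eigenvector $u$ of $H_0$ with energy $E$, and $\varepsilon>0$, consider
\[
\psi=u+(E-H_0+i\varepsilon)^{-1}V\psi .
\]
Its unique solution is $\psi=i\varepsilon(E-H+i\varepsilon)^{-1}u=W_\varepsilon u$, where
\[
W_\varepsilon=\int_0^\infty e^{-x}\,\Omega(-x/\varepsilon)\,dx .
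\]

\begin{corollary}
Let $h\to0$ and $\varepsilon\to0$ with $\varepsilon/h\to\gamma\in(0,\infty]$. Put $\lambda=e^{-\pi\gamma/E}$. Then
\[
W_\varepsilon\to W_-^{\cl}\,(1-\lambda)\sum_{a\ge0}\lambda^aS_1\cdots S_a .
\]
The limit equals $W_-^{\cl}$ if and only if $\gamma=\infty$ or $S^{\cl}=1$.
\end{corollary}

\begin{proof}
Apply (\ref{product}) with $\tau'=x/\gamma$ and use dominated convergence. At energy $E$, the set of $x$ with $n'=a$ has weight $\lambda^a-\lambda^{a+1}$. This gives the formula. For finite $\gamma$ the factor after $W_-^{\cl}$ is, at each energy, a convex combination of unitary operators with positive weights. By strict convexity of the norm it is the identity only if $S_1=1$.
\end{proof}

\section{Conclusion}\label{concl}

For static potentials on the braided line and the q-deformed Euclidean space, an S-matrix cannot be defined by infinite-time limits. The operator (\ref{defS}) takes its place. It is unitary on one Hilbert space at every coupling strength, it gives the amplitudes of a single collision, and it has the correct classical limit. For the central potentials of Theorem~\ref{central}, the deformation first enters these amplitudes at order $(\ln q)^2$, through (\ref{corr}). Its effect becomes of order one at the time $\pi/(hE)$, when the particle collides a second time.

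The construction uses the Hermitian Hamiltonian (\ref{H0}). The similarity transformation relating it to $-\Delta$ does not commute with $V$, so we make no unitarity claim for the non-symmetric operator $-\Delta+V$. The limits $q\to1$ are strong limits. Long-range potentials are not covered.

\begin{thebibliography}{99}
\bibitem{FLW} M. Fichtm\"uller, A. Lorek, J. Wess, \emph{q-deformed phase space and its lattice structure}, hep-th/9511106.
\bibitem{CHMW} B. L. Cerchiai, R. Hinterding, J. Madore, J. Wess, \emph{A calculus based on a q-deformed Heisenberg algebra}, math/9809160.
\bibitem{W3} H. Wachter, \emph{Non-relativistic Schr\"odinger theory on q-deformed quantum spaces III: Scattering theory}, quant-ph/0703073. Parts I and II: quant-ph/0703070, quant-ph/0703072.
\bibitem{W20} H. Wachter, \emph{Nonrelativistic one-particle problem on q-deformed Euclidean space}, arXiv:2010.08826.
\bibitem{KS} T. H. Koornwinder, R. F. Swarttouw, \emph{On q-analogues of the Fourier and Hankel transforms}, Trans. Amer. Math. Soc. 333 (1992) 445.
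\bibitem{Dha} L. Dhaouadi, \emph{q-Sturm-Liouville theory and the corresponding eigenfunction expansions}, arXiv:0707.2729.
\bibitem{SS} F. \v{S}tampach, P. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{The Hahn-Exton q-Bessel function as the characteristic function of a Jacobi matrix}, arXiv:1404.7647.
\bibitem{AB} Y. Aygar, M. Bohner, \emph{A polynomial-type Jost solution and spectral properties of a self-adjoint quantum-difference operator}, Complex Anal. Oper. Theory 10 (2016).
\bibitem{Kato} T. Kato, \emph{Wave operators and unitary equivalence}, Pacific J. Math. 15 (1965) 171.
\bibitem{Wol} M. Wollenberg, \emph{The invariance principle for wave operators}, Pacific J. Math. 59 (1975).
\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics III}, Academic Press, 1979.
\bibitem{Kro} H. Kr\"oger, Phys. Rep. 210 (1992) 45.
\bibitem{DW} B. S. DeWitt, \emph{Transition from discrete to continuous spectra}, Phys. Rev. 103 (1956) 1565.
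\bibitem{Lue} M. L\"uscher, \emph{Two-particle states on a torus and their relation to the scattering matrix}, Nucl. Phys. B 354 (1991) 531.
\bibitem{DS} E. Doron, U. Smilansky, \emph{Semiclassical quantization of chaotic billiards: a scattering theory approach}, Nonlinearity 5 (1992) 1055.
\bibitem{IK} N. Z. Iorgov, A. U. Klimyk, \emph{Harmonics on the quantum Euclidean space related to the quantum orthogonal group}, math/0302119.
\bibitem{Ste} H. Steinacker, \emph{Integration on quantum Euclidean space and sphere in $N$ dimensions}, q-alg/9506020.
\bibitem{Fio} G. Fiore, \emph{On the hermiticity of q-differential operators and forms on the quantum Euclidean spaces $\mathbb R_q^N$}, math/0403463.
\bibitem{Koo} T. H. Koornwinder, \emph{Jacobi functions as limit cases of q-ultraspherical polynomials}, J. Math. Anal. Appl. 148 (1990) 44.
\bibitem{Enss} V. Enss, \emph{Asymptotic completeness for quantum mechanical potential scattering I}, Commun. Math. Phys. 61 (1978) 285.
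\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{WW} E. T. Whittaker, G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.
\end{thebibliography}

\end{document}
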